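\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts}
\usepackage{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Top}{\mathrm{Top}}

\title{Optimal Encodings for Approximate Range Selection and Median}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
We study how many bits are needed to answer range selection queries
approximately, without access to the input. We are given an array
$A[1..n]$ and a non-decreasing error function $g$. A query specifies a
range and a rank $k$, and asks for a position whose rank in the range
is within $g(k)$ of $k$. For every $g$ with $g(2)<1$, we show that the
space complexity of this problem is
$\Theta(n\sum_{\ell=1}^{\lceil\lg n\rceil}\min\{1,\ell/g(2^\ell)\})$
bits. The lower bound holds even for median queries. Thus, an error of
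$\lg k$ is asymptotically as expensive as no error, an error of
$\lg^2k$ costs $\Theta(n\lg\lg n)$ bits, and an error of $\lg^ck$ with
$c>2$ costs only $\Oh(n)$ bits. For error $\eps k$ we also find the
leading constant: the answer is $n\lg(1/\eps)$ bits, up to lower order
terms. The best previous bounds were $\Omega(n)$ and $\Oh(n/\eps^3)$,
for a weaker guarantee. Our asymptotic bounds are attained by data
structures, whose query time is optimal in the case of error $\eps k$.
\end{abstract}

\section{Introduction}

Medians and other quantiles are among the most common summaries of a
sequence, and they are often wanted for a part of the sequence that is
not known in advance. This leads to \emph{range selection}: preprocess
an array $A[1..n]$ so that, given a range $J=[i,j]$ and an integer
$k$, we can return the position of the $k$-th largest value in
$A[i..j]$. The case $k=\lceil|J|/2\rceil$ is the \emph{range median}
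problem of Krizanc, Morin, and Smid~\cite{KMS05}. The time complexity
is well understood. A linear number of words suffices to answer
queries in $\Oh(1+\lg k/\lg\lg n)$ time\footnote{All logarithms
written $\lg$ are binary.}~\cite{BGJS11,CW16}, and this is optimal for
near-linear space~\cite{JL11}.

Since a query returns a position, the values need not be kept. An
\emph{encoding} is a bit string from which all queries can be answered
without $A$; if this can be done quickly, we call it a data structure.
Range maximum queries can be encoded in $2n+o(n)$ bits~\cite{FH11}.
For ranks $k\le\kappa$, Grossi et al.~\cite{GINRS17} gave a data
structure of $\Oh(n\lg\kappa)$ bits, and Gawrychowski and
Nicholson~\cite{GN15} determined the optimal size of an encoding,
including its leading constant. When the rank is unrestricted, though,
$\Theta(n\lg n)$ bits are needed, which is the cost of storing the
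entire sorted order. To save space we must accept approximate answers.

We assume that the values are distinct, breaking ties by position. For
a set $P$ of positions, let $\Top_k(P)$ be the positions of its
$\min\{k,|P|\}$ largest values. The \emph{rank} of $p$ in $P$ is the
least $k$ with $p\in\Top_k(P)$. Fix a non-decreasing function
$g:\{1,2,\ldots\}\to[0,\infty]$, known to both encoder and decoder. We
consider two problems.
\begin{itemize}
\item \textbf{Range $g$-median:} Given a range $J$ of length $s$,
  return a position whose rank in $J$ is within $g(s)$ of
  $\lceil s/2\rceil$. Bose et al.~\cite{BKMT05} studied the case
  $g(s)=\eps s$, and obtained constant query time with $\Oh(n/\eps)$
  words. El-Zein et al.~\cite{EHMNS19} obtained the same time with
  $\Oh(n/\eps^2)$ bits.
\item \textbf{Range $g$-selection:} Given a range $J$ of length $s$
  and $k\in[1,s]$, return a position whose rank in $J$ is within
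  $g(k)$ of $k$. El-Zein et al.~\cite{EHMNS19} treated the easier
  variant in which the error is $\eps s$ rather than $\eps k$. They
  gave a data structure of $\Oh(n/\eps^3)$ bits, and a lower bound of
  $\Omega(n)$ bits.
\end{itemize}
These bounds are tight only when the error is a constant fraction of
the length of the range. They leave open how the space depends on the
error, and in particular how accurate an encoding of $\Oh(n)$ bits can
be.

\subsubsection{Our Results}

We answer both questions. Any encoding for $g$-selection also answers
$g$-median queries, so we prove upper bounds for the former and lower
bounds for the latter. The variant of El-Zein et al.\ lies between the
two. Define
\[
\Phi_g(n)=\sum_{\ell=1}^{\lceil\lg n\rceil}
\min\left\{1,\frac{\ell}{g(2^\ell)}\right\},
\]
where $\ell/0=\infty$ and $\ell/\infty=0$. We show that both problems
have space complexity $\Theta(n\Phi_g(n))$ bits whenever $g(2)<1$,
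with constants that do not depend on $g$. Without the condition on
$g(2)$, the same bounds hold up to an additive $\Oh(n)$. As a
consequence, $\Oh(n)$ bits suffice to find the median of every range
to within $\lg^{2.01}s$ ranks, whereas the previous guarantee in this
space was a constant fraction of $s$. The exponent cannot be lowered
to $2$. Table~\ref{tab:results} lists further special cases.

\begin{table}[t]
\centering
\caption{\label{tab:results}Previous and new bounds, in bits. Here $s$
is the length of the range. The new upper bounds are for selection,
and the new lower bounds hold even for median queries. In the last
five rows we assume that queries with $k\le2$ are exact.}
\footnotesize
\begin{tabular}{|l|l|l|l|l|}
\hline
Ref. & Error & Lower Bound & Upper Bound & Query Time\\
\hline
\cite{BKMT05} & $\eps s$, median & --- & $\Oh(n\lg n/\eps)$ & $\Oh(1)$\\
\cite{EHMNS19} & $\eps s$, median & --- & $\Oh(n/\eps^2)$ & $\Oh(1)$\\
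\cite{EHMNS19} & $\eps s$ & $\Omega(n)$ & $\Oh(n/\eps^3)$ & $\Oh(1)$\\
\hline
Thm.~\ref{thm:rel-ub},~\ref{thm:rel-lb} & $\eps k$
 & $n\lg\frac1\eps-\Oh(n)$
 & $n\lg\frac1\eps+\Oh(n\lg\lg\frac1\eps)$ & ---\\
Thm.~\ref{thm:rel-lb},~\ref{thm:rel-ds} & $\eps k$
 & $n\lg\frac1\eps-\Oh(n)$ & $\Oh(n\lg\frac1\eps)$
 & $\Oh(1+\frac{\lg(1/\eps)}{\lg\lg n})$\\
\hline
Thm.~\ref{thm:ub},~\ref{thm:lb},~\ref{thm:ds} & $g(k)$
 & \multicolumn{2}{c|}{$\Theta(n\Phi_g(n))$} & $\Oh(1+\lg^2k)$\\
 & $\lg^ck$, $0\le c\le1$ & \multicolumn{2}{c|}{$\Theta(n\lg n)$} & \\
 & $\lg^ck$, $1<c<2$ & \multicolumn{2}{c|}{$\Theta(n\lg^{2-c}n)$} & \\
 & $\lg^2k$ & \multicolumn{2}{c|}{$\Theta(n\lg\lg n)$} & \\
 & $\lg^ck$, $c>2$ & \multicolumn{2}{c|}{$\Theta(n)$} & \\
\hline
\end{tabular}
\end{table}

For relative error, $g(k)=\eps k$, the optimal size is
$n\lg(1/\eps)$ bits up to lower order terms. This improves the
dependence on $\eps$ exponentially, while strengthening the guarantee.
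With $\Oh(n\lg(1/\eps))$ bits we also achieve optimal query time. That
time is constant when $1/\eps$ is polylogarithmic in $n$, which covers
every $\eps$ for which the earlier structures are smaller than the
sorted order of $A$.

Two finer questions remain open. Our bounds for relative error differ
by $\Oh(n\lg\lg(1/\eps))$ bits, and for general $g$ we do not know the
best query time in optimal space. We make no attempt to optimize
construction time.

\subsubsection{Techniques and Road Map}

The closest result to ours in technique is due to Wei and
Yi~\cite{WY13}, who found the space needed to \emph{count} points in
rectangles with one fixed additive error. Our setting differs in two
ways: the error varies with the query, and the answer is an actual
position. In Section~\ref{sec:ub} we cover the queries of each scale
by the shallow cutting of J{\o}rgensen and Larsen~\cite{JL11}, and
store a counting structure and a few candidate answers for each cell.
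A cell may be scattered over the whole array, so we cannot afford to
write down the positions of its candidates. Instead, we apply the
exact encoding of Gawrychowski and Nicholson~\cite{GN15} to the
subsequence of all candidates, and refer to each one by its rank.

For the lower bound, in Section~\ref{sec:lb}, the costs of the
different scales must add up, so the same positions have to be hard at
every scale. We build the hard arrays by repeatedly merging shorter
ones. In each merge, some of the shorter arrays serve as a ruler,
which forces a median query to reveal a count. Section~\ref{sec:rel}
sharpens both bounds for relative error, and Section~\ref{sec:ds}
adds support for fast queries.

\section{Optimal Encodings for Arbitrary Error}

\subsection{Review of Exact Selection and Approximate Counting}

The encoding of Gawrychowski and Nicholson scans an array of length
$m$ from left to right. A position remains active until $\kappa$
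larger values have appeared to its right, and each new element is
described by the number of active elements it exceeds. These numbers
determine the order of the active elements at all times. Their sum is
at most $\kappa m$, which gives the following bound.

\begin{lemma}[\cite{GN15}]\label{lem:gn}
The exact answers to all selection queries with $k\le\kappa$ on an
array of length $m$ can be encoded in $m\lg\kappa+\Oh(m)$ bits.
\end{lemma}

We mostly apply this to subsequences.

\begin{corollary}\label{cor:sub}
Let $2\le K\le n$ and $N\ge n/K$. Let $S\subseteq[1,n]$ be a set of at
most $N$ positions, carrying any distinct values. In $\Oh(N\lg K)$
bits we can encode $S$, and the position of the $k$-th largest element
of $S\cap J$ for all ranges $J$ and all $k\le\min\{4K,|S\cap J|\}$.
\end{corollary}

\begin{proof}
The set takes $\lg\binom{n}{|S|}+\Oh(\lg n)=\Oh(N\lg K)$ bits. Now
apply Lemma~\ref{lem:gn} to the subsequence indexed by $S$. \qed
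\end{proof}

We also need the counting structure of Wei and Yi, which is a range
tree whose lists have been thinned out. We state it for permutations.

\begin{lemma}[\cite{WY13}, Section~2]\label{lem:wy}
Consider $m\ge2$ points in an $m\times m$ grid, one in each row and
column, and let $1\le\delta\le m$. There is a data structure of
$\Oh((m/\delta)\lg^2m)$ bits that returns the number of points in any
axis-parallel rectangle, with additive error at most $\delta$, in
$\Oh(\lg m)$ time.
\end{lemma}

\subsection{Upper Bound for Selection Queries}\label{sec:ub}

We first handle the queries with $k\le K$, for a fixed $K\in[2,n]$.
Following J{\o}rgensen and Larsen~\cite{JL11}, we insert the positions
in decreasing order of value, while maintaining a partition of $[1,n]$
into ranges called \emph{slabs}. Initially there is one slab. As soon
as a slab contains $2K$ inserted positions, we cut it just after the
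$K$-th of them from the left. The cut between positions $b$ and $b+1$
is denoted by $b$, and it is \emph{inside} $[i,j]$ if $i\le b<j$. Cuts
made earlier are \emph{older}. If $h$ cuts are made, then each of the
$h+1$ final slabs has between $K$ and $2K-1$ positions, so
$h+1\le n/K$. We treat $0$ and $n$ as two further cuts, older than all
the others.

To each range $J=[i,j]$ we assign a range $I$, called its
\emph{frame}, and a \emph{key}.
\begin{enumerate}
\item If at most one cut is inside $J$, then $I$ is the union of the
  final slab containing $i$ and the next final slab, if there is one.
  The key is the former slab.
\item Otherwise, let $b$ be the oldest and $b'$ the second oldest cut
  inside $J$. Among the cuts older than $b'$, let $p$ be the nearest
  one to the left of $\min\{b,b'\}$, and $q$ the nearest one to the
  right of $\max\{b,b'\}$. Then $I=[p+1,q]$. The key is $b'$, together
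  with the side of $b'$ on which $b$ lies.
\end{enumerate}
The key determines the frame, because in the second case $b$ is the
nearest older cut on the given side of $b'$. We call $C=\Top_{4K}(I)$
the \emph{cell} of the key. Note that $K\le|C|\le4K$.

\begin{lemma}\label{lem:cells}
There are at most $3n/K$ keys. If $J$ has frame $I$ and cell $C$, then
$J\subseteq I$ and $\Top_K(J)\subseteq C$, and every element of
$C\cap J$ has the same rank in $C\cap J$ as in $J$. The keys and
frames of all ranges can be encoded in $\Oh((n/K)\lg K)$ bits.
\end{lemma}

\begin{proof}
There are at most $(h+1)+2h$ keys. In the first case $J\subseteq I=C$.
In the second case neither $p$ nor $q$ is inside $J$, so
$J\subseteq I$. Consider the moment just after $b'$ is made. The frame
then consists of three slabs. The two next to $b'$ contain $K$
inserted positions each, and the third contains fewer than $2K$. Hence
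all inserted positions of $I$ belong to $C$. The middle slab lies in
$J$, so all of $\Top_K(J)$ has been inserted, and belongs to $C$. The
claim about ranks holds because every element of $J\setminus C$ is
smaller than every element of $C$.

Finally, apply Corollary~\ref{cor:sub} to the $h$ cuts, with older
cuts having larger values. This gives the final slabs, as well as $b$
and $b'$. To find $p$ or $q$, extend $J$ in the appropriate direction
until its two oldest cuts change or the array ends. \qed
\end{proof}

\begin{lemma}\label{lem:bounded}
Let $2\le K\le n$ and $1\le\delta\le K$ be integers. There is an
encoding of $\Oh((n/\delta)\lg^2K)$ bits that answers every selection
query with $k\le K$ with error at most $4\delta$.
\end{lemma}

\begin{proof}
View a cell $C$ of size $m$ as a set of points in an $m\times m$ grid:
the $x$-th element of $C$ from the left is placed in column $x$, and
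its row is its rank in $C$. We \emph{mark} $\Oh((K/\delta)\lg K)$
points so that every rectangle with at least $\delta$ points contains
a marked one. Such a net~\cite{HW87} exists, since there are at most
$m^4$ rectangles, and $\lceil5(m/\delta)\ln m\rceil$ independent
random points miss a given one with probability at most $m^{-5}$.

Let $S$ be the set of positions that are marked in at least one cell,
so that $|S|=\Oh((n/\delta)\lg K)$. The \emph{name} of a marked point
in a cell with frame $I$ is its rank in $S\cap I$. This is at most its
rank in $I$, and hence at most $4K$. We store:
\begin{enumerate}
\item the encoding of Lemma~\ref{lem:cells};
\item the encoding of Corollary~\ref{cor:sub} for $S$, which converts
  a frame and a name into a position; and
\item for each key, a record containing the structure of
  Lemma~\ref{lem:wy} for its cell, and the column, row, and name of
  each marked point, in column order.
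\end{enumerate}
The records, including blank ones for unused keys, are padded to a
common length of $\Oh((K/\delta)\lg^2K)$ bits. The total size is as
claimed.

Given a query $(J,k)$, we find the frame and the record, and decode
the positions of the marked points. The set $C\cap J$ occupies
consecutive columns, and has at least $\min\{K,|J|\}\ge k$ elements.
If none of them is marked, then $|C\cap J|<\delta\le K$. In this case
$|J|<\delta$, and we return any position of $J$.

Otherwise, let $x_1$ and $x_2$ be the first and last marked columns of
$C\cap J$. Let $r(y)$ be the number of points of $C\cap J$ in rows
$[1,y]$, so that a point of $C\cap J$ in row $y$ has rank $r(y)$ in
$J$. Let $\tilde r(y)$ be the estimate given by Lemma~\ref{lem:wy} for
$[x_1,x_2]\times[1,y]$, with $\tilde r(0)=0$. Fewer than $\delta$
points of $C\cap J$ lie on either side of $[x_1,x_2]$, and so
$|\tilde r(y)-r(y)|\le3\delta$. If $\tilde r(m)<k$, set $y^*=m$, and
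recall that $r(m)\ge k$. Otherwise, use binary search to find some
$y^*$ with $\tilde r(y^*-1)<k\le\tilde r(y^*)$; this does not require
$\tilde r$ to be monotone. In both cases $|r(y^*)-k|\le3\delta$.

Among the marked points in columns $[x_1,x_2]$, we return the one with
the largest row $y\le y^*$ or, if there is none, the one with the
smallest row $y>y^*$. The points of $C\cap J$ that we pass over in
moving from row $y^*$ to row $y$ are unmarked and fill a rectangle, so
there are fewer than $\delta$ of them. Thus $|r(y)-r(y^*)|\le\delta$,
and the error is at most $4\delta$. \qed
\end{proof}

It remains to combine the scales.

\begin{theorem}\label{thm:ub}
For every non-decreasing $g$, all range $g$-selection queries can be
answered from an encoding of $\Oh(n+n\Phi_g(n))$ bits.
\end{theorem}

\begin{proof}
Queries with $k\le2$ are answered exactly using $\Oh(n)$ bits. Let
$K_t=\min\{n,2^{2^t}\}$. For each $t\ge1$ with $K_{t-1}<n$ we store an
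encoding for the ranks $K_{t-1}<k\le K_t$, where we may make an error
of $\Delta_t=g(2^{2^{t-1}})$. If $\Delta_t\le2^{t+2}$, we use
Lemma~\ref{lem:gn}. Otherwise, we use Lemma~\ref{lem:bounded} with
$K=K_t$ and $\delta=\min\{K_t,\lfloor\Delta_t/4\rfloor\}$. In both
cases the number of bits is
\[
\Oh\left(n2^t\min\left\{1,\frac{2^t}{\Delta_t}\right\}
+\frac{n\lg^2K_t}{K_t}\right).
\]
The second terms sum to $\Oh(n)$, and the first term is $\Oh(n)$ for
$t=1$. For $t\ge2$, each of the $2^{t-2}$ integers
$\ell\in(2^{t-2},2^{t-1}]$ satisfies $\ell<\lg n$ and
$g(2^\ell)\le\Delta_t$, so it contributes at least
$\frac14\min\{1,2^t/\Delta_t\}$ to $\Phi_g(n)$. These intervals are
disjoint, and the bound follows. \qed
\end{proof}

\subsection{Lower Bound for Median Queries}\label{sec:lb}

For a word $v$ over the integers, let $N_v(x,y)$ be the number of
letters smaller than $x$ among the first $y$ letters of $v$. We need
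many permutations whose counts $N$ are pairwise far apart. Up to the
constants, the next lemma is due to Wei and Yi~\cite{WY13}, who used
Riesz products~\cite{H81}. We include an elementary argument in the
same spirit.

\begin{lemma}\label{lem:perms}
Let $L\ge1$ and $M=64^L$. There is a set $\mathcal P$ of at least
$2^{LM/384}$ permutations of $\{0,\ldots,M-1\}$ such that any two
distinct $\pi,\pi'\in\mathcal P$ satisfy
$|N_\pi(x,y)-N_{\pi'}(x,y)|\ge L$ for some $x,y\in[0,M-1]$.
\end{lemma}

\begin{proof}
Let $\sigma_0=(0,\ldots,63)$ and $\sigma_1=(32,\ldots,63,0,\ldots,31)$,
and put $D=N_{\sigma_0}-N_{\sigma_1}$. For every $y\in[0,63]$, direct
counting gives
\[
D(y,y)=\min\{y,64-y\}\qquad\text{and}\qquad D((y+32)\bmod64,\,y)=0 .
\]
In particular, the average of $D(y,y)$ is $16$.

Take a complete $64$-ary tree with leaves $0,\ldots,M-1$. Each node
gets a permutation of the leaves below it, formed from the
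permutations of its children in \emph{rounds} $0,1,\ldots$. A round
takes the next letter from every child, visiting the children in the
order $\sigma_0$ or $\sigma_1$. There are $M/64$ rounds on each of the
$L$ levels, so the permutation at the root is specified by $LM/64$
bits. By the Gilbert--Varshamov bound, there is a binary code of this
length, of rate at least $1/6$, whose words pairwise differ in more
than a quarter of their bits. Let $\mathcal P$ consist of the
permutations specified by its words.

Write $x$ in base $64$ as $x_1,\ldots,x_L$, most significant digit
first, and $y$ as $y_1,\ldots,y_L$, \emph{least} significant digit
first. Let $R_i$ be round $\lfloor y/64^i\rfloor$ of the node reached
from the root by following $x_1,\ldots,x_{i-1}$, and let
$\tau_i\in\{\sigma_0,\sigma_1\}$ be its order in $\pi$. Then
\begin{equation}\label{eq:digits}
0\le N_\pi(x,y)-\sum_{i=1}^L
\Bigl(x_i\lfloor y/64^i\rfloor+N_{\tau_i}(x_i,y_i)\Bigr)\le L .
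\end{equation}
Indeed, among the first $y$ letters at the root, the term $i=1$ counts
exactly those from children $0,\ldots,x_1-1$. Child $x_1$ supplies its
first $\lfloor y/64\rfloor$ letters and possibly one more. We ignore
the extra letter and recurse into this child.

Now take two codewords, specifying $\pi$ and $\pi'$. Call a round
\emph{useful} if its order is $\sigma_0$ in $\pi$ and $\sigma_1$ in
$\pi'$. After possibly exchanging $\pi$ and $\pi'$, at least an eighth
of all rounds are useful. Choose $y$ uniformly at random. For
$i=1,\ldots,L$ in turn, set $x_i=y_i$ if $R_i$ is useful, and
$x_i=(y_i+32)\bmod64$ otherwise. The round $R_i$ is identified by the
digits $x_1,\ldots,x_{i-1},y_{i+1},\ldots,y_L$. Hence replacing $y_i$
by $x_i$ in the tuple $(x_1,\ldots,x_{i-1},y_i,\ldots,y_L)$ is a
bijection, and by induction each of these tuples is uniformly
distributed. It follows that $R_i$ is uniform among the rounds of its
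level, and independent of $y_i$.

The $i$-th terms of the sums in~\eqref{eq:digits} for $\pi$ and $\pi'$
differ by $D(y_i,y_i)$ if $R_i$ is useful, and by zero otherwise. The
expected difference of the sums is therefore at least $16L/8=2L$. So
$N_\pi(x,y)-N_{\pi'}(x,y)\ge L$ for some outcome. \qed
\end{proof}

Call a family $\mathcal F$ of arrays of equal length \emph{separated}
if, for any two of its members, there is a range in which no position
is a valid $g$-median for both. The members must then have distinct
encodings, so some encoding has at least $\lfloor\lg|\mathcal F|\rfloor$
bits. The following lemma adds one scale to a separated family, while
keeping all the information it already carries.

\begin{lemma}\label{lem:merge}
Let $\mathcal F$ be a separated family of arrays of length $w$. Let
$L\ge1$, $M=64^L$, $\Delta=\lfloor g(8Mw)\rfloor$, and
$u=\lceil3(2\Delta+1)/L\rceil$. There is a separated family
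$\mathcal F'$ of arrays of length $8Mw$ with
\[
\lg|\mathcal F'|\ge8M\lg|\mathcal F|
+\left\lfloor\frac wu\right\rfloor\frac{LM}{384}.
\]
\end{lemma}

\begin{proof}
Each array consists of $8M$ \emph{blocks} of length $w$. The relative
order within each block is that of a freely chosen member of
$\mathcal F$. If two arrays differ in one of these choices, then a
range within that block separates them. This proves the lemma when
$u>w$, including when $\Delta=\infty$, so assume $u\le w$. Put $W=Mw$,
$z=2\Delta+1$, and $r=\lfloor w/u\rfloor$.

We now specify how the values of different blocks interleave. From
left to right there are $4M$ \emph{high} blocks, $2M$ \emph{low}
blocks, $M$ \emph{ruler} blocks, and $M$ \emph{data} blocks. Values in
high blocks are larger than all others, and values in low blocks are
smaller than all others. The \emph{ruler list} contains the $W$ ruler
elements block by block, each block in decreasing order.

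The \emph{data list} is described by a word $v$ over
$\{0,\ldots,M-1\}$, in which the $a$-th occurrence of the letter $x$
stands for the $a$-th largest element of data block $x$. To form $v$,
choose $\pi_1,\ldots,\pi_r$ freely from the set $\mathcal P$ of
Lemma~\ref{lem:perms}, concatenate them, and replace each letter by
$u$ copies of itself. Then append a fixed word containing each letter
$w-ru$ times. Finally, divide both lists into \emph{groups} of $z$
consecutive elements, the last group possibly being shorter. We assign
values that decrease along ruler group $0$, data group $0$, ruler
group $1$, data group $1$, and so on. This respects the order chosen
within every block, and the number of choices is as claimed.

It remains to separate two arrays $A$ and $A'$ that have the same
blocks but different words $v$ and $v'$. Each ruler group consists of
the same positions in both. A complete permutation contributes equally
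to $N_v$ and $N_{v'}$, so applying Lemma~\ref{lem:perms} to a pair
$\pi_a\ne\pi'_a$ gives $x<M$ and $y\le W$ with
\[
|N_v(x,y)-N_{v'}(x,y)|\ge uL\ge3z .
\]
Since $z\le uL\le W$, there is a ruler group $e$ of full size with
$0\le y-ez<2z$. Changing $y$ by one changes $N_v-N_{v'}$ by at most
one. Thus $d=N_v(x,ez)$ and $d'=N_{v'}(x,ez)$ satisfy $|d-d'|>z$.

Let $Q$ be the range formed by the ruler blocks and the first $x$ data
blocks, and let $k=ez+d+\Delta+1$. In $A$, ruler group $e$ occupies
exactly the ranks $[k-\Delta,k+\Delta]$ of $Q$. Extend $Q$ to a range
$J$ by adding all the low blocks and the last $H=|Q|+2W-2k$ positions
of the high blocks. This is possible, as $1\le k\le|Q|\le2W$ implies
$0\le H\le4W$. We have $|J|=2(k+H)\le8W$, so the rank of a valid
$g$-median of $J$ lies in $[k+H-\Delta,k+H+\Delta]$. In $A$, these $z$
ranks are those of ruler group $e$. In $A'$, the ranks of this group
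are shifted by $d'-d$, so none of its positions is valid. \qed
\end{proof}

\begin{theorem}\label{thm:lb}
For every non-decreasing $g$, any encoding of range $g$-median queries
requires $\Omega(n\Phi_g(n))-\Oh(n)$ bits in the worst case. If
$g(2)<1$, it requires $\Omega(n\Phi_g(n))$ bits.
\end{theorem}

\begin{proof}
Let $\mathcal F_0$ consist of one array of length $n_0=1$. Obtain
$\mathcal F_t$ from $\mathcal F_{t-1}$ by Lemma~\ref{lem:merge} with
$L=2^t$. Let $n_t$ be the length of its arrays, and $u_t$ the value of
$u$ in this step. Then $\lg n_t=3t+12(2^t-1)\le2^{t+4}$, and
\[
\frac{\lg|\mathcal F_t|}{n_t}\ge\frac{\lg|\mathcal F_{t-1}|}{n_{t-1}}
+\frac{2^t}{3072}\left(\frac1{u_t}-\frac1{n_{t-1}}\right).
\]
Here $u_t=\Oh(1+g(n_t)/2^t)$ and $\sum_t2^t/n_{t-1}=\Oh(1)$. Let $T$
be the largest index with $n_T\le n$. Concatenating
$\lfloor n/n_T\rfloor\ge n/(2n_T)$ freely chosen members of
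$\mathcal F_T$, and padding to length $n$, gives a separated family.
The number of bits is therefore at least
\[
\Omega\left(n\sum_{t=1}^T2^t
\min\left\{1,\frac{2^t}{g(n_t)}\right\}\right)-\Oh(n).
\]
Every $\ell\in(2^{t+4},2^{t+5}]$ has $g(2^\ell)\ge g(n_t)$, so
together these values of $\ell$ contribute at most $2^9$ times the
$t$-th summand to $\Phi_g(n)$. Since
$\lceil\lg n\rceil\le\lg n_{T+1}\le2^{T+5}$, this accounts for all but
the first $32$ terms of $\Phi_g(n)$, and the first claim follows.

If $g(2)<1$, then the query $[i,i+1]$ reveals whether $A[i]<A[i+1]$.
All $2^{n-1}$ outcomes occur, so $n-1$ bits are needed as well. A
weighted average of the two bounds gives the second claim. \qed
\end{proof}

When $g(2)<1$ we have $\Phi_g(n)\ge1$, and the two theorems match.

\begin{corollary}
If $g$ is non-decreasing and $g(2)<1$, then optimal encodings of range
$g$-selection and of range $g$-median both have $\Theta(n\Phi_g(n))$
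bits. In particular, $\Oh(n)$ bits suffice for a fixed $g$ if and only
if $\sum_{\ell\ge1}\min\{1,\ell/g(2^\ell)\}$ converges.
\end{corollary}

\section{Optimal Encodings for Relative Error}\label{sec:rel}

In this section $g(k)=\eps k$, where $1/n\le\eps\le1/4$, and our goal
is the leading constant.

\subsection{Upper Bound for Relative Error}

We answer queries exactly up to the rank beyond which all remaining
scales cost $\Oh(n)$ bits together.

\begin{theorem}\label{thm:rel-ub}
Range selection queries with error $\eps k$ can be answered from an
encoding of $n\lg(1/\eps)+2n\lg\lg(1/\eps)+\Oh(n)$ bits.
\end{theorem}

\begin{proof}
Let $\kappa=\lceil8\eps^{-1}\lg^2(1/\eps)\rceil$, and use
Lemma~\ref{lem:gn} for $k\le\kappa$. For each $\ell\ge1$ with
$2^{\ell-1}\kappa<n$, handle the ranks
$2^{\ell-1}\kappa<k\le2^\ell\kappa$ by Lemma~\ref{lem:bounded}, with
$K=\min\{n,2^\ell\kappa\}$ and
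$\delta=\lfloor\eps2^{\ell-1}\kappa/4\rfloor$. The error is at most
$\eps k$. We have $\delta\ge\lfloor2^\ell\lg^2(1/\eps)\rfloor$ and
$\lg K=\Oh(\ell\lg(1/\eps))$, so this takes $\Oh(n\ell^2/2^\ell)$
bits. The sum over all $\ell$ is $\Oh(n)$. \qed
\end{proof}

\subsection{Lower Bound for Relative Error}

As in the lower bound for exact selection~\cite{GINRS17}, we store
many short permutations in the array. Here they have to be recovered
by median queries alone.

\begin{theorem}\label{thm:rel-lb}
Any encoding of range median queries with error $\eps s$, where $s$ is
the length of the range, requires $n\lg(1/\eps)-\Oh(n)$ bits in the
worst case.
\end{theorem}

\begin{proof}
Let $B$ be the largest power of two not exceeding $1/(4\eps)$, so
$B\le n/4$. Divide the array into blocks. The first ones have sizes
$1,2,\ldots,B/2$ and the last ones have sizes $B/2,\ldots,2,1$. Those
in between have size $B$, except for at most one shorter block. A
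block of size $b$ then has at least $b-1$ positions on either side.
Let the values increase from each block to the next, and let the order
within each block be arbitrary.

Extend a block of size $b$ by $k-1$ positions to the left and $b-k$
positions to the right. The median of the resulting range is the
$k$-th largest element of the block, and the permitted error is
$\eps(2b-1)<1$. Hence the encoding determines the order within every
block. Summing over the blocks, its length is at least the integer
part of
\[
\sum\lg b!\ge\sum b\lg\frac be=n\lg\frac Be-\sum b\lg\frac Bb .
\]
The last sum is $\Oh(B)$, and $B>1/(8\eps)$. \qed
\end{proof}

\section{Data Structures for Approximate Selection}\label{sec:ds}

We now work in the word-RAM model with words of $\Theta(\lg n)$ bits.
We replace the exact encoding by a data structure, show how to locate
a frame in constant time, and then describe the two query algorithms.

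\subsection{Navigating the Frames}

We use two known results. P\u{a}tra\c{s}cu~\cite{P08} stores a set
$S\subseteq[1,n]$ in $\lg\binom n{|S|}+\Oh(n/\lg^2n)$ bits, with rank
and select on its characteristic vector in constant time. Grossi et
al.~\cite{GINRS17} answer exact selection queries with $k\le\kappa$ on
an array of length $m$ in $\Oh(1+\lg k/\lg\lg m)$ time, using
$\Oh(m\lg\kappa)$ bits, for $\kappa\ge2$. We apply the latter to the
subsequence indexed by $S$, padded to length at least $n/\lg^3n$.

\begin{lemma}[\cite{GINRS17,P08}]\label{lem:fast}
In the setting of Corollary~\ref{cor:sub}, there is a data structure
of $\Oh(N\lg K+n/\lg^2n)$ bits that supports rank and select on the
characteristic vector of $S$ in constant time, and finds the $k$-th
largest element of $S\cap J$ in $\Oh(1+\lg k/\lg\lg n)$ time.
\end{lemma}

\begin{lemma}\label{lem:frames}
For $2\le K\le n$, there is a data structure of
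$\Oh((n/K)\lg K+n/\lg^2n)$ bits that returns the key and the frame of
any range in constant time.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:fast} to the cuts, ordered by age. This handles
ranges with at most one cut inside, and gives $b$ and $b'$ for the
others. If $b<b'$, then $q$ is the first cut older than $b'$ to its
right, and $p$ is the second such cut to its left. The other case is
symmetric. So it suffices to show how to find the first two older cuts
to the right of a given cut.

We use the scan of Gawrychowski and Nicholson~\cite{GN15} with
$\kappa=2$, keeping the active cuts in two stacks. When a cut $e$
arrives, we pop all cuts younger than $e$ from the second stack. We
then pop all cuts younger than $e$ from the first stack, and push them
onto the second, oldest first. Lastly, we push $e$ onto the first
stack. Both stacks remain sorted, with the youngest cut on top. Thus a
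cut leaves the first stack when the first older cut arrives, and
leaves the second stack when the next one arrives. At the end we empty
both stacks.

The pushes and pops of each stack form a balanced string of $\Oh(n/K)$
parentheses, which we store with support for finding matching
parentheses in constant time~\cite{MR01}. We also store, in unary and
with rank and select, the numbers of pushes and pops on each stack in
each step. Given a cut, we locate its push onto the first stack, and
then the matching pop. This gives the step in which it moves, and its
offset among the cuts that move in that step. Reversing the offset
gives its push onto the second stack, and the matching pop gives the
second step we need. \qed
\end{proof}

\subsection{Queries with Arbitrary Error}

\begin{theorem}\label{thm:ds}
For every non-decreasing $g$, there is a data structure of
$\Oh(n+n\Phi_g(n))$ bits that answers range $g$-selection queries in
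$\Oh(1+\lg^2k)$ time.
\end{theorem}

\begin{proof}
In the encoding of Theorem~\ref{thm:ub}, use Lemma~\ref{lem:fast} for
all exact selection queries, and Lemma~\ref{lem:frames} for the
frames. To each record add a wavelet tree on the rows of its marked
points, listed in column order. This takes $\Oh(\lg K)$ bits per
marked point, and finds the predecessor or successor of a row within
an interval of the list in $\Oh(\lg K)$ time~\cite{GNP12}. There are
$\Oh(\lg\lg n)$ scales, so the additive terms of $\Oh(n/\lg^2n)$ sum
to $o(n)$.

A query with $k>2$ uses a scale with $\lg K<2\lg k$. If this scale is
exact, we are done. Otherwise we follow the proof of
Lemma~\ref{lem:bounded}. The frame and the record are found in
constant time. We find $x_1$ and $x_2$ by binary search in the list of
marked points, decoding $\Oh(\lg K)$ names. We find $y^*$ with
$\Oh(\lg K)$ counting queries, and the answer with at most two wavelet
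tree queries and one more decoded name. Each of these operations takes
$\Oh(\lg K)$ time. \qed
\end{proof}

\subsection{Improvement to Query Time for Relative Error}

For relative error we can afford to replace the records by a random
sample, as is usual for relative approximations~\cite{HS11}. A sample
that is accurate for every cell would be too dense at small scales, so
we keep such a sample only where a sparser one fails.

\begin{theorem}\label{thm:rel-ds}
For $1/n\le\eps\le1/4$, there is a data structure of
$\Oh(n\lg(1/\eps))$ bits that answers range selection queries with
error $\eps k$ in $\Oh(1+\lg(1/\eps)/\lg\lg n)$ time. This time is
optimal among data structures of $n\lg^{\Oh(1)}n$ bits.
\end{theorem}

\begin{proof}
Round $\eps$ down to a power of two, and let $\kappa=\eps^{-3}$.
Queries with $k\le\kappa$ are answered exactly by Lemma~\ref{lem:fast}
with $S=[1,n]$. For each $\ell\ge1$ with $2^{\ell-1}\kappa<n$, let
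$K=\min\{n,2^\ell\kappa\}$. We describe a structure for the ranks
$K/2<k\le K$.

Let $\lambda=\eps K/4$. For $\Lambda\in\{K,n\}$, consider a sample $R$
that contains each position independently with probability
\[
\rho_\Lambda=\min\left\{1,\frac{c\lceil\lg\Lambda\rceil}{\eps^2K}\right\},
\]
where $c$ is a large constant. A cell $C$ is \emph{good} for $R$ if
$\bigl||T\cap R|-\rho_\Lambda|T|\bigr|\le\rho_\Lambda\lambda$ for every
set $T=\Top_k(C\cap J)$, over all $k$ and all ranges $J$. There are at
most $(4K)^3$ such sets, each of size at most $4K$. If
$\rho_\Lambda=1$ then none fails. Otherwise, by the Chernoff bound,
each fails with probability at most $2\exp(-\eps^2\rho_\Lambda K/192)$.
So for large enough $c$, a cell is bad with probability at most
$1/(4\Lambda)$.

Taking $\Lambda=n$, we can fix a sample $R_2$ for which all cells are
good. Taking $\Lambda=K$ and applying Markov's inequality, we can fix
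a sample $R_1$ of size $\Oh(\rho_Kn)$ such that the union $X$ of its
bad cells has size $\Oh(n/K)$. We store the structure of
Lemma~\ref{lem:frames}, one bit per key telling whether its cell is
good for $R_1$, and the structures of Lemma~\ref{lem:fast} for $R_1$
and for $R_2\cap X$. This takes $\Oh(n\lg^2K/(\eps^2K)+n/\lg^2n)$
bits. By the choice of $\kappa$, the sum over all scales is $\Oh(n)$.

Consider a query $(J,k)$. If its cell is good for $R_1$, let $R=R_1$
and $\rho=\rho_K$. Otherwise, let $R=R_2\cap X$ and $\rho=\rho_n$; in
this case $\Top_k(J)\subseteq X$, so $R$ agrees with $R_2$ on
$\Top_k(J)$. We return the $r$-th largest element of $R\cap J$, where
$r=\lceil\rho(k-\lambda)\rceil\ge1$. Since $|R\cap\Top_k(J)|\ge r$,
this element exists, and its rank $k'$ in $J$ is at most $k$. Also,
$r=|R\cap\Top_{k'}(J)|\le\rho(k'+\lambda)$, which gives
$k'\ge k-2\lambda>k-\eps k$. As $r=\Oh(\eps^{-2}\lg n)$, the query
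time is as claimed.

For optimality, note that queries with $k<1/\eps$ must be answered
exactly. J{\o}rgensen and Larsen~\cite{JL11} proved that exact
selection with ranks up to $\kappa'$ requires
$\Omega(\lg\kappa'/\lg\lg n)$ cell probes in $n\lg^{\Oh(1)}n$ space.
Take $\kappa'=\lceil1/\eps\rceil-1$. \qed
\end{proof}

\end{document}
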